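\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,linkcolor=purple,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}

\title{Linear Hashing Is Min-Wise up to Logarithmic Factors:\\ Nearly Tight Bounds for Multiply-Shift and $ax+b$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The linear function $x\mapsto ax+b$ is the simplest and most familiar implementation of min-wise hashing. In 1998, Broder, Charikar, Frieze, and Mitzenmacher showed that it can make a given key the minimum of $n$ keys $\Omega(\log n)$ times more often than it should be. The best upper bound on this bias has remained $O(\sqrt n)$, which uses only pairwise independence and is tight for that assumption.

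We close this exponential gap up to a doubly logarithmic factor. For multiply-shift, and for $ax+b$ modulo any $P\ge nN$, every set of $n$ keys from a universe of size $N$ has bias $O(\log n\cdot\log\log(4N/n))$. The bias is also $O(\log^2 n)$ regardless of $N$. Thus the worst-case bias is $\Theta(\log n)$ for $N=O(n)$, and $\log^{1+o(1)}n$ on all polynomial and quasipolynomial universes.

We also allow the keys to be an arbitrary subset of a finite field. Over $\F_{2^\ell}$ the bias is $O(\log^2 n)$. Over $\F_p$ the same bound holds unconditionally when $\log p\ge\log^2n$, and for all primes under the Generalized Riemann Hypothesis. For all primes we prove the unconditional bound $n^{4/9+o(1)}$.
\end{abstract}

\section{Introduction}

A min-wise hash family~\cite{BCFM00} gives every key of a set about the same chance of receiving the smallest hash value. This is the property behind MinHash. If $h$ is a permutation, then $\min h(A)=\min h(B)$ exactly when the minimizer of $A\cup B$ lies in $A\cap B$. The probability of this event should therefore be the Jaccard similarity of $A$ and $B$. We measure the departure from the ideal as follows.

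\begin{definition}[Min-Wise Bias]
Let $h$ be a random function into an ordered range, let $X$ be a set of $n$ keys, and let $y\notin X$. The \emph{bias} of $h$ on $(X,y)$ is
$$
(n+1)\cdot\Pr\Big[h(y)<\min_{x\in X}h(x)\Big].
$$
\end{definition}

A uniformly random order has bias $1$, and a family has multiplicative error $\delta$ if its bias always lies in $[1-\delta,1+\delta]$. For permutations, an upper bound $B$ on the bias means that MinHash overestimates no similarity by more than a factor $B$ in expectation.

The cheapest candidates are the linear hash functions of Carter and Wegman~\cite{CW79}, which store two numbers and use one multiplication. Their standard forms are $(ax+b)\bmod p$, Dietzfelbinger's multiply-shift scheme~\cite{Die96}, and $ax+b$ over a binary field. It has been known since min-wise hashing was introduced that linear functions do not achieve bias $1+o(1)$. This paper asks how large their bias can be.

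\subsection{Prior Works}

Broder, Charikar, Frieze, and Mitzenmacher~\cite{BCFM00} proved that pairwise independent permutations have bias at least $1/2$ and at most $O(\sqrt n)$. They also showed that $(ax+b)\bmod p$ has bias $\Omega(\log n)$ on an interval of keys. P\u{a}tra\c{s}cu and Thorup~\cite{PT16} obtained the same lower bound for multiply-shift. Recently Chen, Huang, Li, and Wang~\cite{CHLW26} obtained it for uniformly random affine maps over $\F_2$. In the other direction, Bohman, Cooper, and Frieze~\cite{BCF00} showed that linear permutations have bias close to $1$ on \emph{random} sets. To our knowledge, no worst-case upper bound below $O(\sqrt n)$ was known for any of the three standard forms.

The power of independence alone is well understood. Error $\delta$ needs exactly $\Theta(\log 1/\delta)$-wise independence~\cite{Ind01,PT16}, and the answer for $k$-min-wise hashing is $\Theta(k+\log1/\delta)$~\cite{CHLW26}. Knudsen and St\"ockel~\cite{KS15} showed that the worst bias is $\Theta(\sqrt n)$ under pairwise independence and $\Theta(\log n)$ under $3$- or $4$-wise independence. A better bound for linear hashing must therefore use its arithmetic.

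That arithmetic is not always helpful. For the maximum load of a hash table, Knudsen~\cite{Knu16} improved the pairwise-independence bound from $\sqrt n$ to $n^{1/3+o(1)}$. However, Bakshi, Conway, Koml\'os, Kuszmaul, and Westover~\cite{BCKKW26} recently showed that the load can be larger than every power of $\log n$.

\subsection{Our Results}

We show that for min-wise hashing the truth lies at the logarithmic end of the range.

\begin{theorem}[Informal Version of Results in Section~\ref{sec:integers}]\label{thm:intro-int}
Hash keys from a universe of size $N$ by $ax+b$ modulo any integer $P\ge nN$, keeping any number of leading bits. On every set of $n$ keys the bias is
$$
O\big(\log n\cdot\min\{\log\log(4N/n),\ \log n\}\big).
$$
\end{theorem}

The hypothesis covers multiply-shift as analyzed in~\cite{PT16}, where $P=N^2$, for every $n$. It also covers $32$-bit keys with the prime $2^{61}-1$ for $n<2^{29}$. Together with the known lower bound, the theorem gives worst-case bias $\Theta(\log n)$ when $N=O(n)$, and $\log^{1+o(1)}n$ whenever $N\le 2^{\log^{O(1)}n}$. So linear hashing, although only pairwise independent, nearly matches the guarantee of $4$-wise independence.

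We next let the keys range over a whole field, which is the setting of~\cite{BCFM00,BCF00}. The keys can then have multiplicative structure that no set of small integers has.

\begin{theorem}[Informal Version of Theorem~\ref{thm:prime}]
On every set of $n$ keys in $\F_p$, the bias of $(ax+b)\bmod p$ is at most $O(\log^2n)\cdot n^{O(\log n/\log p)}$ and at most $n^{4/9+o(1)}$. Under the Generalized Riemann Hypothesis (GRH) it is $O(\log^2n)$ for every $p$.
\end{theorem}

There is a reason why number theory appears here. For one particular set, the bias is at least a quarter of the least quadratic nonresidue modulo $p$ (Proposition~\ref{prop:nonresidue}). Hence our conditional bound contains Ankeny's theorem~\cite{Ank52} that this nonresidue is $O(\log^2p)$ under GRH, and a bound of $o(\log^2 n)$ for all primes would improve that theorem. Over binary fields the required Riemann hypothesis is a theorem of Weil, and we need no assumption.

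\begin{theorem}[Informal Version of Theorem~\ref{thm:binary}]
For every irreducible modulus and every set of $n$ keys, the function $ax+b$ over $\F_{2^\ell}$ has bias $O(\log^2n)$. Some sets have bias $\Omega(\log n)$.
\end{theorem}

\begin{center}
\begin{tabular}{llll}
\toprule
Setting & Lower bound & Previous upper bound & This paper\\
\midrule
$P\ge nN$, $N=O(n)$ & $\Omega(\log n)$ & $O(\sqrt n)$ & $O(\log n)$\\
$P\ge nN$, $N=n^{O(1)}$ & $\Omega(\log n)$ & $O(\sqrt n)$ & $O(\log n\log\log n)$\\
$\F_{2^\ell}$ & $\Omega(\log n)$ & $O(\sqrt n)$ & $O(\log^2n)$\\
$\F_p$, $\log p\ge\log^2n$ & $\Omega(\log n)$ & $O(\sqrt n)$ & $O(\log^2n)$\\
$\F_p$, all $p$ & $\omega(\log n)$ infinitely often & $O(\sqrt n)$ & $n^{4/9+o(1)}$; GRH: $O(\log^2n)$\\
\bottomrule
\end{tabular}
\end{center}

We do not know whether the factor $\log\log(4N/n)$ in Theorem~\ref{thm:intro-int} is necessary. Our results concern the bias of linear functions. They leave open the separate problem of achieving polynomially small error with an $O(\log N)$-bit seed~\cite{CHL26}.

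\subsection{Relation to Earlier Techniques}

Once $h(y)$ is fixed, only the multiplier $a$ is random, and two other keys can be strongly correlated. The usual second moment argument then leads to the sum of $\gcd(d,d')/\sqrt{dd'}$ over pairs of key differences. This sum can exceed its diagonal part by a superpolylogarithmic factor~\cite{BS17,BT19}. Our main idea is to give each key a weight that depends on how many times it wraps around the modulus. For the right weights, all correlations cancel \emph{exactly} after a suitable average over $h(y)$.

Several ingredients have predecessors. Passing to a real multiplier is standard for linear hashing; see, for example,~\cite{BCKKW26}. Our weights soften the restriction to reduced fractions used by Duffin and Schaeffer~\cite{DS41}. Averaging overlap estimates over scales appears in work on their conjecture~\cite{BHHV13,ALMTZ19}. Lemma~\ref{lem:orth} is a form of Smith's factorization of GCD matrices~\cite{Smi76}. Quotients of two shifted zeta functions that have modulus one on a line were studied by Suzuki~\cite{Suz12}. Truncating the inverse of an $L$-function, as we do in Section~\ref{sec:prime}, is the classical mollifier method.

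\subsection{Notation and Basic Definitions}

We write $[N]=\{0,\dots,N-1\}$ and $\min h(X)=\min_{x\in X}h(x)$, and $\{t\}$ is the fractional part of $t$. The logarithm $\log$ has base $2$ and $\ln$ is natural. Both $A\ll B$ and $B\gg A$ mean $A=O(B)$, with an absolute constant unless stated otherwise. The M\"obius function, Euler's function, and the Riemann zeta function are $\mu$, $\varphi$, and $\zeta$. The Fourier transform is $\widehat w(\eta)=\int w(x)e^{-2\pi i\eta x}\dd x$. We always assume $n\ge2$.

All our weights depend on a parameter $0<s\le1/2$. For $j\ge1$ let
\begin{equation}\label{eq:omega}
\omega(j):=\sum_{m\mid j}\frac{\mu(m)}{m^{s}}=\prod_{\substack{r\mid j\\ r\text{ prime}}}(1-r^{-s}),
\qquad
\phi_s(j):=\sum_{m\mid j}\frac{\mu(m)}{m^{1+s}}=\prod_{\substack{r\mid j\\ r\text{ prime}}}(1-r^{-1-s}).
\end{equation}
We use $\zeta(1+s)\le1+1/s\le 3/(2s)$. We use Chebyshev's inequality in the form $\Pr[Z=0]\le\operatorname{Var}Z/(\mathbb EZ)^2$, which holds for every real $Z$ with nonzero mean.

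\section{Multiply-Shift and Large Moduli}\label{sec:integers}

Fix a modulus $P$ and a range size $M$. For independent uniform $a,b\in[P]$, let
\begin{equation}\label{eq:family}
g(x):=(ax+b)\bmod P,\qquad h(x):=\lfloor M\,g(x)/P\rfloor .
\end{equation}
Multiply-shift is the case where $P$ and $M$ are powers of two. The choice $M=P$ gives $h=g$.

Write $t=a/P$ and $\theta=g(y)/P$. Up to rounding, $y$ is the minimum exactly when no point $\{(y-x)t\}$ falls in $(0,\theta]$. For the upper bound we count these points with weights. We compute the variance of the count exactly, on average over $\theta$, and then apply Chebyshev's inequality. For the lower bound we recall the effect of multipliers close to fractions with small denominators.

\subsection{Upper Bound}

\begin{theorem}\label{thm:integers}
Let $P\ge nN$, let $X\subseteq[N]$ have size $n$, and let $y\in[N]\setminus X$. Put $\Lambda:=\min\{\log\log(4N/n),\log n\}$. Then the family \eqref{eq:family} satisfies
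$$
\Pr[h(y)<\min h(X)]\ll\frac{\Lambda\log n}{n}
\qquad\text{and}\qquad
\Pr[h(y)\le\min h(X)]\ll\frac{\Lambda\log n}{n}+\frac1M .
$$
\end{theorem}

The second bound shows that the tie-breaking rule is immaterial when $M\ge n$. Requiring $a$ to be nonzero, or odd when $P$ is even, at most doubles either probability.

\paragraph{An Orthogonality Relation.}
For $d\ge1$ and $\xi\in\Z$, define the generalized Ramanujan sum
$$
c_d(\xi):=\sum_{m\mid\gcd(d,\xi)}\mu(d/m)\,m^{1+s}.
$$
Note that $c_d(0)=d^{1+s}\phi_s(d)$.

\begin{lemma}\label{lem:orth}
For all positive integers $d$ and $d'$,
$$
\sum_{\xi=1}^{\infty}\frac{c_d(\xi)\,c_{d'}(\xi)}{\xi^{1+s}}=
\begin{cases}\zeta(1+s)\,d^{1+s}\phi_s(d),& d=d',\\ 0,& d\ne d'.\end{cases}
$$
\end{lemma}

\begin{proof}
The sum of $\xi^{-1-s}$ over the common multiples of $m$ and $m'$ is $\zeta(1+s)\operatorname{lcm}(m,m')^{-1-s}$. Hence the left side equals
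$$
\zeta(1+s)\sum_{m\mid d}\sum_{m'\mid d'}\mu(d/m)\,\mu(d'/m')\gcd(m,m')^{1+s}.
$$
Let $J(v):=v^{1+s}\phi_s(v)$. By M\"obius inversion, $\gcd(m,m')^{1+s}$ is the sum of $J(v)$ over the common divisors $v$ of $m$ and $m'$. The double sum therefore equals
$$
\sum_{v\ge1}J(v)\Big(\sum_{m:\,v\mid m\mid d}\mu(d/m)\Big)\Big(\sum_{m':\,v\mid m'\mid d'}\mu(d'/m')\Big).
$$
The two brackets are the indicators of $v=d$ and $v=d'$.
\end{proof}

\paragraph{The Weighted Count.}
The next proposition is the main step. It holds for an arbitrary finite set of positive integers.

\begin{proposition}\label{prop:main}
Let $D$ be a nonempty finite set of positive integers, and let $\Phi:=\sum_{d\in D}\phi_s(d)$. For $t$ uniform in $[0,1)$ and $0<\theta\le1$, put
$$
A(\theta):=\Pr_t\big[\{dt\}\notin[\theta/3,2\theta/3]\text{ for all }d\in D\big].
$$
Then
$$
\int_0^1A(\theta)\,\theta^s\dd\theta\le\frac{9}{s\,\Phi}.
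$$
\end{proposition}

\begin{proof}
Let $w$ be three times the indicator of $[1/3,2/3]$. Then $\widehat w(0)=1$ and $|\widehat w(\eta)|\le\min\{1,1/|\eta|\}$. For every $\theta>0$ define the $1$-periodic functions
$$
f_{d,\theta}(t):=\sum_{j\in\Z}\omega\big(\gcd(j,d)\big)\,w\Big(\frac{dt-j}{\theta}\Big),
\qquad
Z_\theta:=\sum_{d\in D}f_{d,\theta}.
$$
If $\theta\le1$, then $Z_\theta(t)=0$ on the event that defines $A(\theta)$.

We compute the Fourier coefficients. Grouping the integers $j$ by their residue modulo $d$ gives
$$
\int_0^1f_{d,\theta}(t)e^{-2\pi i\xi t}\dd t
=\frac{\theta}{d}\,\widehat w\Big(\frac{\theta\xi}{d}\Big)\sum_{j\bmod d}\omega\big(\gcd(j,d)\big)e^{-2\pi i\xi j/d}.
$$
Expand $\omega$ by \eqref{eq:omega}. For a divisor $v$ of $d$, the sum of $e^{-2\pi i\xi j/d}$ over the multiples $j$ of $v$ modulo $d$ equals $d/v$ if $d/v$ divides $\xi$, and is zero otherwise. With $m=d/v$, the sum over $j$ becomes
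$$
\sum_{m\mid\gcd(d,\xi)}\mu(d/m)\,(d/m)^{-s}\,m=d^{-s}c_d(\xi).
$$
So the $\xi$-th Fourier coefficient of $f_{d,\theta}$ is $\theta\,d^{-1-s}c_d(\xi)\,\widehat w(\theta\xi/d)$. Taking $\xi=0$ gives $\mathbb EZ_\theta=\theta\Phi$. Since $Z_\theta$ is real, Parseval's identity gives
$$
\operatorname{Var}Z_\theta=2\theta^2\sum_{\xi\ge1}\Big|\sum_{d\in D}\frac{c_d(\xi)}{d^{1+s}}\,\widehat w\Big(\frac{\theta\xi}{d}\Big)\Big|^2 .
$$

Multiply by $\theta^{s-2}$, integrate over $\theta>0$, and substitute $\eta=\theta\xi$ in the $\xi$-th term. All terms are nonnegative, so we may exchange the sum and the integral. This gives
\begin{align*}
\int_0^\infty\operatorname{Var}(Z_\theta)\,\theta^{s-2}\dd\theta
&=2\int_0^\infty\sum_{\xi\ge1}\frac1{\xi^{1+s}}\Big|\sum_{d\in D}\frac{c_d(\xi)}{d^{1+s}}\,\widehat w\Big(\frac{\eta}{d}\Big)\Big|^2\eta^s\dd\eta\\
&=2\zeta(1+s)\sum_{d\in D}\frac{\phi_s(d)}{d^{1+s}}\int_0^\infty\Big|\widehat w\Big(\frac{\eta}{d}\Big)\Big|^2\eta^s\dd\eta\\
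&=2\zeta(1+s)\,\Phi\int_0^\infty|\widehat w(\eta)|^2\eta^s\dd\eta .
\end{align*}
The second line is Lemma~\ref{lem:orth}, which removes every term with $d\ne d'$. The last integral is at most $1+1/(1-s)\le3$, so the whole expression is at most $9\Phi/s$. Finally, Chebyshev's inequality gives $A(\theta)\le\operatorname{Var}(Z_\theta)/(\theta\Phi)^2$ for $\theta\le1$, and the proposition follows.
\end{proof}

\paragraph{The Cost of the Weights.}
It remains to check that $\Phi$ is not much smaller than $|D|$.

\begin{lemma}\label{lem:Phi}
If $D\subseteq\{1,\dots,N\}$ is nonempty, then $\Phi\gg s|D|$ and $\Phi\gg|D|/\log\log(4N/|D|)$.
\end{lemma}

\begin{proof}
The first bound holds because $\phi_s(d)\ge1/\zeta(1+s)$.

For the second, let $z:=\lceil\ln(2N/|D|)\rceil+2$, and let $\kappa(d)$ be the sum of $1/r$ over the primes $r>z$ that divide $d$. Below, $r$ ranges over primes. Expand the product, and use that at most $N/m$ integers $d\le N$ are multiples of $m$. Since $e^x-1\le2x$ on $[0,1]$, we get
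$$
\sum_{d\le N}e^{z\kappa(d)}=\sum_{d\le N}\prod_{r\mid d,\ r>z}\big(1+(e^{z/r}-1)\big)
\le N\prod_{r>z}\Big(1+\frac{2z}{r^2}\Big)\le e^2N .
$$
Hence at most $e^{2-z}N\le|D|/2$ integers $d\le N$ have $\kappa(d)>1$. For every other $d\in D$, Mertens' theorem gives
$$
\phi_s(d)\ge\prod_{r\mid d}\Big(1-\frac1r\Big)\ge e^{-2}\prod_{r\le z}\Big(1-\frac1r\Big)\gg\frac1{\log z}. \qedhere
$$
\end{proof}

\paragraph{Conclusion.}

\begin{proof}[Proof of Theorem~\ref{thm:integers}]
If $h(y)<\min h(X)$, then $g(y)<\min g(X)$. So the first bound follows from the second with $M=P$, and we prove the second.

Let $t=a/P$ and $\beta=g(y)/P$. These are independent and uniform on the multiples of $1/P$ in $[0,1)$. For $d=y-x$ we have $g(x)/P=\{\beta-dt\}$. If $\{dt\}\in[1/M,\beta]$, then $g(x)/P\le\beta-1/M$, and so $h(x)<h(y)$. Therefore the event $h(y)\le\min h(X)$ implies
\begin{equation}\label{eq:avoid}
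\{dt\}\notin[1/M,\beta]\qquad\text{for all }d\in y-X .
\end{equation}

Add independent uniform elements of $[0,1/P)$ to $t$ and $\beta$, and call the results $\tau$ and $\theta$. The pair $(\tau,\theta)$ is uniform on $[0,1)^2$. Put $\theta_0:=3/M+3/n$. We have $|d\tau-dt|\le(N-1)/P$, $0\le\theta-\beta<1/P$, and $N/P\le1/n$. Hence, when $\theta\ge\theta_0$, the condition $\{d\tau\}\in[\theta/3,2\theta/3]$ forces $\{dt\}\in[1/M,\beta]$. So for such $\theta$, \eqref{eq:avoid} implies that no $\{d\tau\}$ lies in $[\theta/3,2\theta/3]$.

At least $n/2$ elements of $y-X$ have the same sign. Let $D$ be the set of their absolute values, and replace $\tau$ by $-\tau$ if that sign is negative. Since $(n\theta)^s\ge1$ for $\theta\ge\theta_0$, Proposition~\ref{prop:main} gives
$$
\Pr[h(y)\le\min h(X)]\le\theta_0+n^s\int_0^1A(\theta)\,\theta^s\dd\theta\le\theta_0+\frac{9n^s}{s\,\Phi}.
$$
Choose $s=1/(2\log n)$, so that $n^s=\sqrt2$. Lemma~\ref{lem:Phi} gives $\Phi\gg n/\Lambda$, which completes the proof.
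\end{proof}

\subsection{Lower Bound}

The following bound is due to~\cite{BCFM00,PT16}. We include the short argument to confirm that it holds throughout the range of Theorem~\ref{thm:integers}.

\begin{proposition}\label{prop:lower}
Let $n\ge4$, $N>n$, $P\ge nN$, and $M\ge4n$. For $X=\{1,\dots,n\}$ we have $\Pr[h(0)<\min h(X)]\gg(\log n)/n$.
\end{proposition}

\begin{proof}
For each reduced fraction $v/q\in[0,1)$ with $q\le n/4$, consider the interval
$$
\frac vq+\Big[\frac1{4qn},\frac1{2qn}\Big].
$$
These intervals are disjoint, because distinct fractions $v/q$ and $v'/q'$ differ by at least $1/(qq')$. Each has length at least $1/P$, so it contains $t=a/P$ with probability at least $1/(8qn)$.

When $t$ lies in this interval, every $x\in X$ satisfies $1/(4n)\le\{xt\}\le1-1/(2q)$. If in addition $b/P<1/(2q)$, then $g(x)/P=b/P+\{xt\}\ge b/P+1/M$, and so $h(x)>h(0)$. The total probability is at least $\frac1{16n}\sum_{q\le n/4}\varphi(q)/q^2\gg(\log n)/n$.
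\end{proof}

\begin{remark}
The same family is far from $k$-min-wise for $k\ge2$, and Theorem~\ref{thm:integers} determines how far. Suppose $k\le n$, $n\ge8$, $N\ge 2n$, $P\ge nN$, and $M\ge8n$. With probability $\Omega(1/n)$ we have $a/P\in[1/(8n),1/(4n)]$ and $b/P<1/2$, and then $h$ is strictly increasing on $[n+k]$. So $k$ prescribed keys can precede $n$ others with probability $\Omega(1/n)$. By the theorem, this probability never exceeds $O(\Lambda\log n/n)$.
\end{remark}

\section{Linear Permutations of Prime Fields}\label{sec:prime}

We now take $h(x)=(ax+b)\bmod p$, where $p$ is prime, $a$ is uniform in $\F_p^*$, and $b$ is uniform in $\F_p$. The keys are arbitrary residues, so we cannot pass to a real multiplier. We use multiplicative characters instead. The Dirichlet series of our weights is a quotient of two $L$-functions, and the functional equation takes the place of Lemma~\ref{lem:orth}.

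\subsection{Upper Bound}

\begin{theorem}\label{thm:prime}
Let $X\subseteq\F_p$ have size $n$, let $y\in\F_p\setminus X$, and put $\rho:=\Pr[h(y)<\min h(X)]$.
\begin{enumerate}
\item[(a)] If the Dirichlet $L$-functions modulo $p$ satisfy GRH, then $\rho\ll(\log^2n)/n$.
\item[(b)] Unconditionally, $\rho\ll n^{240\log n/\log p}\cdot(\log^2n)/n$.
\item[(c)] Unconditionally, $\rho\ll_\varepsilon n^{-5/9+\varepsilon}$ for every $\varepsilon>0$.
\end{enumerate}
\end{theorem}

We may assume that $n$ exceeds any fixed constant. We begin with a second moment bound that holds in every finite field.

\begin{lemma}\label{lem:char}
Let $\F$ be a finite field, let $D\subseteq\F^*$ have size $n$, and let $f:\F^*\to\R$. For a character $\chi$ of $\F^*$ put
$$
S(\chi):=\sum_{j\in\F^*}f(j)\chi(j),\qquad
\lambda(\chi):=\frac1{n|\F^*|}\Big|\sum_{d\in D}\chi(d)\Big|^2 .
$$
Then $\sum_\chi\lambda(\chi)=1$ and $\lambda(\chi)\le n/|\F^*|$. If $S(\chi_0)\ne0$ for the trivial character $\chi_0$, then
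$$
\Pr_{a\in\F^*}\big[aD\cap\operatorname{supp}f=\varnothing\big]\le\frac{|\F|}{n\,S(\chi_0)^2}\sum_{\chi\ne\chi_0}\lambda(\chi)|S(\chi)|^2 .
$$
\end{lemma}

\begin{proof}
The claims about $\lambda$ follow from orthogonality of characters and the triangle inequality. By Fourier inversion,
$$
Z(a):=\sum_{d\in D}f(ad)=\frac1{|\F^*|}\sum_\chi S(\chi)\,\overline{\chi(a)}\sum_{d\in D}\overline{\chi(d)}.
$$
So $Z$ has mean $nS(\chi_0)/|\F^*|$ and variance $\frac n{|\F^*|}\sum_{\chi\ne\chi_0}\lambda(\chi)|S(\chi)|^2$. Apply Chebyshev's inequality.
\end{proof}

\paragraph{Reduction to Character Sums.}
Let $D=y-X$. The value $h(y)$ is uniform and independent of $a$, and $y$ is the minimum exactly when $aD$ misses $\{1,\dots,h(y)\}$. Thus
$$
\rho=\frac1p\int_0^p\Pr_a\big[aD\cap[1,H]=\varnothing\big]\dd H .
$$
Fix a smooth function $w:\R\to[0,1]$ that is supported in $[1/8,1]$ and equals $1$ on $[1/4,1/2]$. For a bounded real sequence $\nu(j)$ and any $H>0$, put
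$$
S_H(\chi):=\sum_{j\ge1}\nu(j)\chi(j)\,w(j/H).
$$
For every $H_0\in(0,p)$, Lemma~\ref{lem:char} gives
\begin{equation}\label{eq:reduction}
\rho\le\frac{H_0}p+\frac1n\int_{H_0}^p\ \sum_{\chi\ne\chi_0}\lambda(\chi)\frac{|S_H(\chi)|^2}{S_H(\chi_0)^2}\dd H .
\end{equation}
For parts (a) and (b) we take $H_0=256p/n$ and choose $\nu$ so that
\begin{align}
S_H(\chi_0)&\gg sH\qquad\text{for }H_0\le H<p,\label{eq:mean}\\
\sum_{\chi\ne\chi_0}\lambda(\chi)\int_0^\infty|S_H(\chi)|^2H^{s-2}\dd H&\ll p^s.\label{eq:var}
\end{align}
Substituting these two estimates into \eqref{eq:reduction} gives
\begin{equation}\label{eq:goal}
\rho\ll\frac1n+\frac{(p/H_0)^s}{s^2n}\ll\frac{n^s}{s^2n}.
\end{equation}

Two standard facts will be used for \eqref{eq:var}. Put $\gamma:=(1-s)/2$, let $\chi\ne\chi_0$, and let $F(z,\chi):=\sum_j\nu(j)\chi(j)j^{-z}$. The Mellin transform $\widetilde w(z)=\int_0^\infty w(x)x^{z-1}\dd x$ is entire and decays faster than any power of $|z|$ in vertical strips. Suppose that $F$ continues holomorphically to $\Re z\ge\gamma$ with polynomial growth. We may then move the Mellin inversion integral for $S_H(\chi)$ to the line $\Re z=\gamma$, and Plancherel's theorem gives
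\begin{equation}\label{eq:plancherel}
\int_0^\infty|S_H(\chi)|^2H^{s-2}\dd H=\frac1{2\pi}\int_{\R}|F(\gamma+i\tau,\chi)|^2\,|\widetilde w(\gamma+i\tau)|^2\dd\tau .
\end{equation}

Second, $\chi$ is primitive because $p$ is prime. Let $\epsilon\in\{0,1\}$ be its parity. By the functional equation, $(p/\pi)^{z/2}\Gamma(\frac{z+\epsilon}2)L(z,\chi)$ has the same modulus at $z$ and at $1-\bar z$. On the line $z=\gamma+i\tau$ we have $1-\bar z=z+s$. Stirling's formula therefore gives, unconditionally,
\begin{equation}\label{eq:fe}
|L(z,\chi)|\ll p^{s/2}(1+|\tau|)^{1/4}\,|L(z+s,\chi)|\qquad(z=\gamma+i\tau).
\end{equation}

\paragraph{Proof of Part (a).}
Take $\nu=\omega$ and $s=1/(2\log n)$. By \eqref{eq:omega},
$$
F(z,\chi)=\frac{L(z,\chi)}{L(z+s,\chi)} .
$$
Under GRH, $1/L(z,\chi)$ is holomorphic and of polynomial growth in $\Re z\ge1/2+s/2$; see~\cite[Section~5.7]{IK04}. The growth constants may depend on $p$ and $s$, since they serve only to justify \eqref{eq:plancherel}. By \eqref{eq:fe}, $|F(\gamma+i\tau,\chi)|\ll p^{s/2}(1+|\tau|)^{1/4}$ for every $\chi\ne\chi_0$. This proves \eqref{eq:var}.

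We turn to \eqref{eq:mean}, where $H\ge256$. For a prime $r$ we have $\omega(mr)\ge\omega(m)(1-r^{-s})$. Also $\ln H\ge\sum_{r\mid j}\ln r$ for $j\le H$. Hence
$$
S_H(\chi_0)\ln H\ge\sum_{m\le\sqrt H}\omega(m)\sum_{\substack{H/(4m)\le r\le H/(2m)\\ r\text{ prime}}}(1-r^{-s})\ln r .
$$
Every prime in this sum is at least $\sqrt H/4\ge H^{1/4}$, so $1-r^{-s}\gg\min\{1,s\ln H\}$. By the prime number theorem and Bertrand's postulate, the inner sum is $\gg\min\{1,s\ln H\}\cdot H/m$.

M\"obius inversion of \eqref{eq:omega} gives $\sum_{vm=j}v^{-s}\omega(m)=1$. Dividing by $j$ and summing over $j\le\sqrt H$ shows that
$$
\frac12\ln H\le\zeta(1+s)\sum_{m\le\sqrt H}\frac{\omega(m)}m .
$$
Since $\omega(1)=1$, the sum on the right is $\gg\max\{1,s\ln H\}$. The minimum and the maximum multiply to $s\ln H$, so $S_H(\chi_0)\gg sH$. Part (a) now follows from \eqref{eq:goal}. \qed

\paragraph{Proof of Part (b).}
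We truncate the weights so that $F$ becomes entire. Let
$$
s:=\max\Big\{\frac1{2\log n},\ \frac{120\log n}{\log p}\Big\}.
$$
If $s>1/2$, then $n^{240\log n/\log p}\ge n$ and there is nothing to prove. So assume $s\le1/2$, which implies $p\ge n^{240}$. We claim that
\begin{equation}\label{eq:s-large}
p^{s/12}\gg n\log^4p .
\end{equation}
If $\log p\le n^2$, this follows from $p^{s/12}\ge n^{10}$. Otherwise $s\ge1/\log\log p$, and then $p^{s/12}\gg\log^5p\ge n\log^4p$.

Put $R:=p^{1/4}$ and define
$$
\nu(j):=\sum_{m\mid j,\ m\le R}\frac{\mu(m)}{m^s},\qquad
G(z,\chi):=\sum_{m\le R}\frac{\mu(m)\chi(m)}{m^z},\qquad
E_\chi(z):=L(z,\chi)G(z,\chi)-1 .
$$
These weights may be negative, which Lemma~\ref{lem:char} allows. Let $c:=\int w\ge1/4$. For $H_0\le H<p$,
$$
S_H(\chi_0)=\sum_{m\le R}\frac{\mu(m)}{m^s}\Big(\frac{cH}m+O(1)\Big)
=cH\Big(\frac1{\zeta(1+s)}+O\Big(\frac{R^{-s}}s+\frac RH\Big)\Big).
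$$
Here $R^{-s}\le n^{-30}$, $R/H\le n^{-179}$, and $1/s\le2\log n$. This proves \eqref{eq:mean} for large $n$.

The function $F(z,\chi)=L(z,\chi)G(z+s,\chi)$ is entire and has polynomial growth in $\Re z\ge\gamma$. By \eqref{eq:fe},
$$
|F(z,\chi)|\ll p^{s/2}(1+|\tau|)^{1/4}\big(1+|E_\chi(z+s)|\big)\qquad(z=\gamma+i\tau).
$$
Now use \eqref{eq:plancherel}, the decay of $\widetilde w$, and the two properties of $\lambda$. They show that the left side of \eqref{eq:var} is
\begin{equation}\label{eq:I}
\ll p^s\Big(1+\frac np\,I\Big(\frac{1+s}2\Big)\Big),
\qquad\text{where}\quad
I(x):=\sum_{\chi\ne\chi_0}\int_\R\frac{|E_\chi(x+i\tau)|^2}{|x+i\tau|^4}\dd\tau .
\end{equation}

We estimate $I$ by interpolation. In the strip $1/2\le\Re z\le2$, the function $E_\chi(z)/z^2$ is holomorphic and $O_p(1/|z|)$. By the Paley--Wiener theorem, $I(x)=\int_\R e^{-2xv}\psi(v)\dd v$ for a fixed $\psi\ge0$. By H\"older's inequality, $I$ is therefore log-convex on $[1/2,2]$.

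On the line $x=1/2$ we use $|E_\chi|^2\le2+|L|^4+|G|^4$ together with the classical fourth moment bound~\cite[Theorem~10.1]{Mon71},
$$
\sum_{\chi\ne\chi_0}\int_{-T}^T|L(\tfrac12+i\tau,\chi)|^4\dd\tau\ll pT\log^4(pT)\qquad(T\ge2).
$$
Write $d_2$ for the divisor function. Since $R^2<p$, orthogonality of characters gives
$$
\sum_\chi|G(\tfrac12+i\tau,\chi)|^4\le p\sum_{m\le R^2}\frac{d_2(m)^2}m\ll p\log^4p .
$$
Summing over dyadic ranges of $\tau$ yields $I(1/2)\ll p\log^4p$.

On the line $x=2$, the Dirichlet coefficients of $E_\chi$ vanish for $m\le R$ and are at most $d_2(m)$ in absolute value. So $|E_\chi|\ll R^{-1/2}$ there, and $I(2)\ll p/R$. Log-convexity and \eqref{eq:s-large} now give
$$
I\Big(\frac{1+s}2\Big)\le I(1/2)^{1-s/3}\,I(2)^{s/3}\ll p^{1-s/12}\log^4p\ll\frac pn .
$$
By \eqref{eq:I}, this proves \eqref{eq:var}. Since $n^s\le\sqrt2\,n^{120\log n/\log p}$ and $1/s\le2\log n$, part (b) follows from \eqref{eq:goal}. \qed

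\paragraph{Proof of Part (c).}
Constants in this proof may depend on $\varepsilon$. Take $\nu\equiv1$ and $H_0=pn^{-5/9}\ge n^{4/9}$. Then $S_H(\chi_0)\gg H$ for $H_0\le H<p$. By \eqref{eq:reduction}, it suffices to show in this range that
$$
B:=\frac1H\sum_{\chi\ne\chi_0}\lambda(\chi)|S_H(\chi)|^2\ll n^{4/9+O(\varepsilon)}.
$$

Suppose first that $p\le n^{4/3}$. Petrow and Young~\cite{PY20} proved that $L(\frac12+i\tau,\chi)\ll(p(1+|\tau|))^{1/6+\varepsilon}$. Mellin inversion on the line $\Re z=1/2$ then gives $|S_H(\chi)|\ll H^{1/2}p^{1/6+\varepsilon}$. Hence $B\ll p^{1/3+2\varepsilon}\ll n^{4/9+O(\varepsilon)}$.

Suppose now that $p>n^{4/3}$, and let $K:=p/H\in(1,n^{5/9}]$. Gauss sums have modulus $\sqrt p$, so Poisson summation gives
$$
\frac{|S_H(\chi)|^2}H=\frac1K\Big|\sum_{m\ne0}\overline{\chi(m)}\,\widehat w(m/K)\Big|^2 .
$$
The terms with $|m|>Kn^\varepsilon$ contribute $O(1)$ to the inner sum. Let $U(\chi)$ be the sum of the remaining terms of one fixed sign. Up to sign, $U(\chi)^3$ is a character sum of length at most $K^3n^{3\varepsilon}$, and its coefficients are $O(n^\varepsilon)$ by the divisor bound. Orthogonality gives
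$$
\sum_\chi|U(\chi)|^6\ll(p+K^3)K^3n^{O(\varepsilon)} .
$$
By H\"older's inequality and $\lambda(\chi)\le n/(p-1)$,
$$
\frac1K\sum_\chi\lambda(\chi)|U(\chi)|^2\le\frac1K\Big(\frac n{p-1}\sum_\chi|U(\chi)|^6\Big)^{1/3}
\ll n^{1/3+O(\varepsilon)}\Big(1+\frac K{p^{1/3}}\Big).
$$
Since $K/p^{1/3}\le n^{1/9}$, we again obtain $B\ll n^{4/9+O(\varepsilon)}$. Rescaling $\varepsilon$ completes the proof. \qed

\subsection{Lower Bound}

Proposition~\ref{prop:lower} gives bias $\Omega(\log n)$ whenever $p\ge n(n+1)$. Smaller primes can be worse.

\begin{proposition}\label{prop:nonresidue}
Let $p\ge5$ be prime and let $n_p$ be its least quadratic nonresidue. There is a set $X$ of size $n=(p-1)/2$ such that the bias on $(X,0)$ is at least $n_p/4$.
\end{proposition}

\begin{proof}
Choose $X$ so that $D=-X$ is the set of nonresidues. With probability $1/2$ the multiplier $a$ is a square, and then $aD=D$ misses $\{1,\dots,n_p-1\}$. Independently, $h(0)<n_p$ with probability $n_p/p$. So the bias is at least $\frac{p+1}2\cdot\frac{n_p}{2p}\ge n_p/4$.
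\end{proof}

Graham and Ringrose~\cite{GR90} proved that $n_p\gg\log p\cdot\log\log\log p$ for infinitely many primes. Hence a bound of $O(\log n)$ is false for linear permutations of general prime fields.

\section{Linear Permutations of Binary Fields}\label{sec:binary}

Let $\F=\F_2[T]/(Q)$, where $Q$ is irreducible of degree $\ell\ge2$. We represent elements by polynomials of degree less than $\ell$ and order them as binary integers, with the coefficient of $T^{\ell-1}$ most significant. Let $h(x)=ax+b$, with $a$ uniform in $\F^*$ and $b$ uniform in $\F$. This family needs $2\ell$ random bits. It is much smaller than the family of all affine maps over $\F_2$ studied in~\cite{CHLW26}, and it is not $3$-wise independent.

\begin{theorem}\label{thm:binary}
For every $X\subseteq\F$ of size $n$ and every $y\in\F\setminus X$,
$$
\Pr[h(y)<\min h(X)]\ll\frac{\log^2n}n .
$$
Conversely, if $n=2^m$ with $1\le m\le\ell/2$, then some $X$ and $y$ make this probability at least $(\log n)/(4n)$.
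\end{theorem}

Both parts use the following observation, which also appears in~\cite{CHLW26}. Let $D=X+y$. For $d=x+y$, the values $h(x)$ and $h(y)$ first differ in position $\deg(ad)$. So $y$ is the minimum exactly when $h(y)$ has coefficient zero in every position $\deg(ad)$ with $d\in D$. Moreover, $h(y)$ is uniform and independent of $a$.

\begin{proof}[Proof of the upper bound]
Let $s=1/(2\log n)$ and $j_0=\ell-\lfloor\log n\rfloor\ge1$. The event $\deg h(y)<j_0$, including the case $h(y)=0$, has probability at most $2/n$. For $j\ge j_0$, the event $\deg h(y)=j$ has probability $2^{j-\ell}$. On that event, $y$ can be the minimum only if no element of $aD$ has degree $j$.

For a nonzero polynomial $f$, let $\omega(f):=\prod(1-2^{-s\deg r})$, where $r$ ranges over the distinct irreducible factors of $f$. View each character $\chi$ of $\F^*$ as a Dirichlet character modulo $Q$, and put
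$$
S_j(\chi):=\sum_{\deg f=j}\omega(f)\chi(f),\qquad
\mathcal L(z,\chi):=\sum_{f\ne0}\chi(f)z^{\deg f}.
$$
Comparing Euler products gives $\sum_jS_j(\chi)z^j=\mathcal L(z,\chi)/\mathcal L(2^{-s}z,\chi)$. The same identity without a character has right side $(1-2^{1-s}z)/(1-2z)$. Hence
$$
S_j(\chi_0)=2^j(1-2^{-s})\gg s\,2^j\qquad(1\le j<\ell).
$$

Every $\chi\ne\chi_0$ is primitive and trivial on $\F_2^*$. By Weil's theorem (see~\cite[Chapters~4 and~9]{Ros02}),
$$
\mathcal L(z,\chi)=(1-z)\prod_{i=1}^{\ell-2}(1-\alpha_iz)\qquad\text{with }|\alpha_i|=\sqrt2 .
$$
So the quotient is holomorphic on the disc $|z|\le2^{-(1-s)/2}$. On the boundary circle $|\alpha_iz|=2^{s/2}$, which gives the exact identity
$$
|1-\alpha_iz|=2^{s/2}\,|1-2^{-s}\alpha_iz| .
$$
The remaining factor $(1-z)/(1-2^{-s}z)$ is bounded because $|z|\le2^{-1/4}$. Parseval's identity on this circle yields
$$
\sum_{j\ge0}|S_j(\chi)|^2\,2^{-(1-s)j}\ll2^{s\ell}.
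$$

Apply Lemma~\ref{lem:char} to the function that equals $\omega$ on polynomials of degree $j$ and is zero elsewhere. Summing over $j$ gives
$$
\Pr[h(y)<\min h(X)]\ll\frac1n+\frac1{s^2n}\sum_{\chi\ne\chi_0}\lambda(\chi)\sum_{j\ge j_0}\frac{|S_j(\chi)|^2}{2^j}
\ll\frac1n+\frac{2^{s(\ell-j_0)}}{s^2n}\ll\frac{\log^2n}n . \qedhere
$$
\end{proof}

\begin{proof}[Proof of the lower bound]
Let $y=0$, and let $X=D$ consist of the $n$ polynomials of degree exactly $m$. Expand $t=a/Q$ as a power series in $1/T$, with absolute value $|f|=2^{\deg f}$. We write $\{\cdot\}$ for the part with negative exponents, so that $(ad\bmod Q)/Q=\{dt\}$.

Suppose for now that $a$ is uniform on all of $\F$. Then the first $\ell$ coefficients of $t$ are uniform. For $1\le j\le m$ there are $2^{2j-1}$ reduced fractions $v/q$ with $\deg v<\deg q=j$. For each of them, the event $|t-v/q|<2^{-m-j}$ has probability $2^{-m-j}$, because $m+j\le\ell$. These events are disjoint, since distinct fractions with denominator degrees $j\le j'\le m$ differ by at least $2^{-j-j'}\ge2^{-j-m}$. None of the events contains $a=0$, so restricting to $a\ne0$ only increases their probabilities.

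On such an event write $t=v/q+\eta$. For $d\in D$ we have $\{dt\}=\{dv/q\}+d\eta$ and $|d\eta|=2^m|\eta|<2^{-j}$. If $q\nmid d$, then $|\{dt\}|$ is one of $2^{-1},\dots,2^{-j}$. If $q\mid d$, it equals $2^m|\eta|$. Thus $aD$ has at most $j+1$ distinct degrees, and $y$ is the minimum with conditional probability at least $2^{-j-1}$. In total,
$$
\Pr[h(y)<\min h(X)]\ge\sum_{j=1}^m2^{2j-1}\cdot2^{-m-j}\cdot2^{-j-1}=\frac m{4n}. \qedhere
$$
\end{proof}

\end{document}
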